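\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Group Strategyproofness and Pareto-Stability\\
via a Single Alternating Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We consider marriage markets in which agents on both sides may have ties in their preferences.
Domani\c{c}, Lam, and Plaxton proved that these markets admit an $O(n^4)$-time mechanism that is Pareto-stable and group strategyproof for the men.
Their proof passes through an auxiliary market with money and relies on the theory of Demange and Gale.
We give a short, self-contained proof that needs neither.
Its core is an exchange between two maximum-weight matchings along one alternating path.
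The college admissions version of the theorem follows as well.
\end{abstract}
\end{titlepage}

\section{Introduction}

In the marriage market of Gale and Shapley~\cite{GS62}, men and women rank one another, and one seeks a matching that no man and woman would both like to leave for each other.
If the rankings are strict, deferred acceptance finds such a matching.
Dubins and Freedman~\cite{DF81} prove that the man-proposing version is \emph{group strategyproof for the men}: no set of men can misreport so that all of them strictly gain.
Roth~\cite{Rot82} proves that no stable mechanism removes the incentive to misreport on both sides.

Once ties are allowed, a stable matching can be wasteful, in that another matching helps some agent and hurts none.
Sotomayor~\cite{Sot11} therefore advocates \emph{Pareto-stable} matchings, which are both weakly stable and Pareto-optimal.
Polynomial-time algorithms for finding them are given by Erdil and Ergin~\cite{EE17} and by Kamiyama~\cite{Kam14}, among others, but without incentive guarantees.
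Throughout this paper, Pareto-optimality counts the agents of both sides, and coalitions make no side payments.

Domani\c{c}, Lam, and Plaxton~\cite{DLP17a} generalize deferred acceptance so that a man proposes to a whole indifference class at once, and a maximum-weight matching decides who is rejected.
They show that this mechanism is Pareto-stable, is strategyproof for each individual man, and runs in $O(n^4)$ time on a market with $n$ agents.
The main theorem of their second paper~\cite[Theorem~4]{DLP17b} strengthens the incentive guarantee to group strategyproofness.
The proof encodes the preferences in a ``tiered-slope'' market with money, and takes group strategyproofness for that market from Demange and Gale~\cite{DG85}.
A case analysis carries the property back to the marriage market, and a long induction shows that the algorithm computes the man-optimal matchings of the auxiliary market.

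Kawase and Sato~\cite{KS26} extend these guarantees, with a strongly polynomial running time, to firms with gross substitutes preferences.
They follow the same plan, and take the incentive property of their auxiliary market from Schlegel~\cite{Sch22}.
Igarashi et al.~\cite{IKK26} obtain Pareto-stability and group strategyproofness together with fairness for the firms in a many-to-one model.
We rely on the account of that work in~\cite{KS26}, and have not compared its proofs with ours.

In this paper, we prove the theorem of~\cite{DLP17b} directly, including its time bound (Theorem~\ref{thm:main}).
The proof invokes no outside result.
Its only tool is one step of the Hungarian method, which we prove for completeness.

\paragraph{Heavy matchings.}

Give each man-woman pair a weight whose high-order digit is the woman's rank for the man and whose low-order digit is the man's index.
Given a matching, let every man bid once for each indifference class that he likes at least as much as his partner.
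We call the matching \emph{heavy} if no way of allotting the women to these bids has larger weight.
Heavy matchings play the part that stable matchings play under strict preferences.

Both Pareto-optimality and group strategyproofness then come from Lemma~\ref{lem:path}.
Suppose that a heavy matching for the reported preferences makes all the liars better off.
We stop the truthful run just before the last proposal of a man who gains, and find an alternating path that can be flipped both in the tentative matching and in the heavy matching.
Since both have maximum weight, the two halves of the path weigh the same.
But their low-order digits differ.

The algorithm, with its dummy women and its Hungarian implementation, is essentially that of~\cite{DLP17a}, and the two-digit weights are those of~\cite{DLP17b}.
Flipping a path in two optimal matchings is a standard device, also used in~\cite{DLP17a}.
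The idea of examining the last proposal of the men who gain comes from Gale and Sotomayor's proof of Hwang's blocking lemma~\cite{GS85}; see also~\cite{DGS87}.
Our contribution is the choice of the path, which lets these ingredients replace the auxiliary market.

\paragraph{College admissions.}

Splitting each college into seats gives the many-to-one theorem of~\cite{DLP17b}, for colleges with minimally responsive preferences.
We do not treat the more general preferences of~\cite{KS26}.

\paragraph{Organization of this paper.}

Section~\ref{sec:mwm} recalls the Hungarian step.
Section~\ref{sec:marriage} introduces heavy matchings and proves Pareto-stability and group strategyproofness.
Section~\ref{sec:implementation} bounds the running time, which completes the proof of the main theorem.
Neither appendix is needed for that proof: App.~\ref{app:college} treats college admissions, and App.~\ref{app:tiered} recovers the result of~\cite{DLP17b} on mechanisms defined through the tiered-slope market.

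\section{Maximum-Weight Matchings} \label{sec:mwm}

Consider a bipartite graph with \emph{bids} on one side, \emph{women} on the other, and an integer weight $w(x,j)$ on each edge $(x,j)$.
We write $w(F)$ for the total weight of a set $F$ of edges.
A \emph{certificate} for a matching $M$ assigns an integer $y_z \geq 0$ to every vertex $z$ so that
\begin{enumerate}
\item $y_x + y_j \geq w(x,j)$ for every edge $(x,j)$, with equality on the edges of $M$;
\item $y_z = 0$ for every vertex $z$ that $M$ leaves unmatched.
\end{enumerate}
The \emph{slack} of an edge is $y_x + y_j - w(x,j)$, and an edge with no slack is \emph{tight}.
A matching with a certificate has maximum weight, since it weighs exactly $\sum_z y_z$ and no matching weighs more.

The next lemma is the textbook step of the Hungarian method~\cite{Kuhn55}.

\begin{lemma} \label{lem:hungarian}
Suppose that we are given a matching and its certificate in a graph with $n$ women, and that a new bid $x_0$ is added together with its edges.
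In $O(n^2)$ time we can update the matching and the certificate so that every old bid that was unmatched stays unmatched.
\end{lemma}

\begin{proof}
Give $x_0$ the least nonnegative value that satisfies the inequalities on its edges.
The only possible defect is now that $x_0$ is unmatched and $y_{x_0} > 0$.
We grow an alternating tree of tight edges, starting from the root $x_0$, by repeating the following round.

Let $\delta$ be the minimum of the values of the tree bids and the slacks of the edges from tree bids to women outside the tree.
Subtract $\delta$ from each tree bid and add $\delta$ to each tree woman.
This creates no new defect and keeps the tree edges tight, because every tree woman is matched and every matching edge has both ends or neither end in the tree.
If some tree bid now has value $0$, flip the matching along the tree path from $x_0$ to that bid, and stop.
Otherwise, attach a new woman $j$ to the tree by a tight edge.
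If $j$ is unmatched, flip the matching along the path from $x_0$ to $j$, and stop.
If $j$ is matched, attach her bid as her child.

Either way of stopping removes the defect, and $x_0$ is the only bid that can become matched.
There are at most $n+1$ rounds.
Each takes $O(n)$ time if we store, for every woman outside the tree, an edge of least slack joining her to a tree bid.
\end{proof}

\section{Stable Marriage with Indifferences} \label{sec:marriage}

Let $I = \{1, \dots, m\}$ be the men, let $J$ be the women, and let the symbol $0$ stand for having no partner.
Each man $i$ has a total and transitive relation $\succeq_i$ on $J \cup \{0\}$, and each woman $j$ has such a relation $\succeq_j$ on $I \cup \{0\}$.
We write $\succ$ for strict preference.
Ties are unrestricted, and may involve $0$.

A \emph{matching of the market} is a set $\mu$ of disjoint man-woman pairs, and $\mu(z)$ denotes the partner of agent $z$, or $0$.
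It is \emph{weakly stable} if no agent $z$ has $0 \succ_z \mu(z)$, and no man $i$ and woman $j$ have both $j \succ_i \mu(i)$ and $i \succ_j \mu(j)$.
It is \emph{Pareto-stable} if, in addition, whenever all agents weakly prefer a matching $\nu$ to $\mu$, all agents are indifferent between the two.

We fix the preferences of the women, and call $P = (\succeq_i)_{i \in I}$ a \emph{profile}.
A \emph{mechanism} maps profiles to matchings.
It is \emph{group strategyproof} if, for any distinct profiles $P$ and $P'$ with respective outputs $\mu$ and $\nu$, some man $i$ whose relation differs in the two profiles has $\mu(i) \succeq_i \nu(i)$.
Here and below, $\succeq_i$ refers to the true profile $P$.

\subsection{The Associated Bid Graph} \label{sec:graph}

We give each man $i$ a private \emph{dummy woman} $0_i$, who takes the place of $0$ in his preferences and is his partner when he has no other.
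Thus a matching of the market covers every man.

Fix an integer $N > m$.
For each woman $j \in J$, fix integers $b_{i,j}$, for $i \in I \cup \{0\}$, such that $b_{0,j} = 0$ and such that $b_{i,j} \geq b_{i',j}$ exactly when $i \succeq_j i'$.
Set $b_{i,0_i} = 0$.
These choices are made independently of the profile.
For $i \in I$ and $j \in J \cup \{0_i\}$, define
\begin{equation} \label{eq:weight}
w(i,j) = N b_{i,j} + i.
\end{equation}
Every matching $\mu$ of the market then has weight
\begin{equation} \label{eq:total}
w(\mu) = N \sum_{j \in J} b_{\mu(j),j} + (1 + \dots + m).
\end{equation}

A \emph{tier} of man $i$ is an indifference class of $\succeq_i$.
He has one \emph{bid} for each tier, and this bid is joined to each woman $j$ in the tier by an edge of weight $w(i,j)$.
Since $j$ lies in only one of his tiers, we name this edge $(i,j)$.
A \emph{bid graph} consists of all the women, dummies included, and some of the bids with their edges.
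Note that a matching of a bid graph may use several bids of the same man.

For a matching $\mu$ of the market, let $G_P(\mu)$ be the bid graph that contains, for each man $i$, his bid for the tier of $\mu(i)$ and his bids for all better tiers.
We say that $\mu$ is \emph{heavy for $P$} if it is a maximum-weight matching of $G_P(\mu)$.
A heavy matching is \emph{man-optimal} if every man weakly prefers it to every heavy matching for the same profile.

\subsection{Deferred Acceptance}

In this subsection, we show that the following algorithm finds a heavy matching (Lemma~\ref{lem:run}), and we compare its output with the heavy matchings of other profiles (Lemma~\ref{lem:path}).
A man is \emph{single} if none of his bids is matched.

\begin{quote}
\textbf{Algorithm 1.}
Let $G$ be the bid graph with no bids, and let $M$ be the empty matching, with the all-zero certificate.
While some man is single, choose such a man, add to $G$ his best bid that is not yet in $G$, and update $M$ by Lemma~\ref{lem:hungarian}.
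Return $M$.
\end{quote}

\begin{lemma} \label{lem:run}
Throughout Algorithm~1, $M$ is a maximum-weight matching of $G$ in which only the latest bid of each man can be matched.
The algorithm returns a heavy matching after at most $m(|J|+1)$ iterations.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:hungarian}, since a man adds a bid only when all his earlier bids are unmatched.
A single man $i$ has not yet bid for the tier of $0_i$, or else the positive edge $(i,0_i)$ could be added to $M$.
So he always has a bid left, and the number of iterations is at most the number of bids.
At the end, every man is matched through his latest bid.
Hence $M$ is a matching of the market and $G = G_P(M)$.
\end{proof}

\begin{lemma} \label{lem:path}
Let $\mu$ be an output of Algorithm~1 on profile $P$, let $\nu$ be heavy for a profile $P'$, and let
\[
B = \{ i \in I : \nu(i) \succ_i \mu(i) \}.
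\]
If every man outside $B$ has the same preferences in $P$ and $P'$, then $B$ is empty.
\end{lemma}

\begin{proof}
Suppose that $B$ is nonempty.
In the run that produces $\mu$, consider the last iteration in which a man of $B$ adds a bid.
Call this man $i^*$, and let $G$ and $M$ be the graph and the matching at the start of that iteration.
Then $i^*$ is single and about to add his final bid, and the other men of $B$ have already added theirs.
Each man $i$ bids in order of preference and ends with the tier of $\mu(i)$, so Lemma~\ref{lem:run} gives two facts.
\begin{itemize}
\item[(a)] If $i \in B$, then his bid for the tier of $\nu(i)$ is in $G$ and is unmatched in $M$.
\item[(b)] If $i \notin B$ and $(i,j) \in M$, then $j \succeq_i \mu(i) \succeq_i \nu(i)$.
\end{itemize}

View $M$ and $\nu$ as sets of disjoint man-woman pairs, and follow $\nu$ and $M$ alternately from $i^*$.
Since $i^*$ is single in $M$ and $\nu$ covers every man, this traces a path that ends at a woman unmatched in $M$.
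Let $i_0$ be the last man on the path who belongs to $B$.
From him onward, the path reads
\[
i_0 \xrightarrow{\ \nu\ } j_1 \xrightarrow{\ M\ } i_1
\xrightarrow{\ \nu\ } j_2 \xrightarrow{\ M\ } i_2
\xrightarrow{\ \nu\ } \cdots .
\]
The men $i_1, i_2, \dots$ are outside $B$, so by~(b) each of them weakly prefers his $M$-partner to his $\nu$-partner.
Let $Q$ be the subpath from $i_0$ to the first of them, say $i_k$, for whom this preference is strict.
If there is no such man, let $Q$ run from $i_0$ to the final woman.
Write $Q_\nu$ and $Q_M$ for the edges of $Q$ in $\nu$ and in $M$.
Every interior man of $Q$ has the same preferences in $P$ and $P'$, and his two neighbors on $Q$ lie in one tier.

We flip $Q$ in each of the two matchings.
Neither flip uses a woman twice, so only the bids need checking.
\begin{itemize}
\item The set $(M \setminus Q_M) \cup Q_\nu$ is a matching of $G$.
Each interior man reuses his matched bid, and $i_0$ uses the unmatched bid provided by~(a).
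\item The set $(\nu \setminus Q_\nu) \cup Q_M$ is a matching of $G_{P'}(\nu)$.
Each interior man reuses his matched bid, and $i_0$ merely loses his edge.
If $Q$ ends at a man $i_k$, then he uses his bid for the tier of $j_k$.
This bid is in $G_{P'}(\nu)$ and is unmatched in $\nu$, because he strictly prefers $j_k$ to $\nu(i_k)$ under $P$, and hence under $P'$.
\end{itemize}
Since $M$ and $\nu$ have maximum weight in their graphs, we conclude that $w(Q_\nu) = w(Q_M)$.

By~\eqref{eq:weight}, every edge of man $i$ has weight congruent to $i$ modulo $N$.
The interior men therefore cancel, and $w(Q_\nu) - w(Q_M)$ is congruent to $i_0 - i_k$ if $Q$ ends at a man, and to $i_0$ if $Q$ ends at a woman.
Neither number is divisible by $N$, a contradiction.
\end{proof}

Taking $P' = P$ in Lemma~\ref{lem:path} shows that \emph{every output of Algorithm~1 is a man-optimal heavy matching}.

\subsection{Pareto-Stability}

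In this subsection, we derive weak stability from heaviness (Lemma~\ref{lem:stability}), and then Pareto-stability from man-optimality (Theorem~\ref{thm:pareto}).

\begin{lemma}[Stability] \label{lem:stability}
Every heavy matching $\mu$ is weakly stable.
\end{lemma}

\begin{proof}
If a woman $j \in J$ has $0 \succ_j \mu(j)$, then her edge has negative weight, and deleting it increases the weight of $\mu$.
Next, suppose that $j \succ_i \mu(i)$ for some man $i$ and some $j \in J \cup \{0_i\}$.
His bid for the tier of $j$ is in $G_P(\mu)$ and is unmatched, so we may add the edge $(i,j)$ after deleting the edge at $j$, if there is one.
If $j = 0_i$, the weight increases by $i$.
If $j \in J$ and $i \succ_j \mu(j)$, it increases by $N(b_{i,j} - b_{\mu(j),j}) + i - \mu(j) > 0$.
Each case contradicts heaviness.
\end{proof}

\begin{theorem}[Pareto-stability] \label{thm:pareto}
Every man-optimal heavy matching $\mu$ is Pareto-stable.
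\end{theorem}

\begin{proof}
Weak stability is Lemma~\ref{lem:stability}.
Suppose that all agents weakly prefer $\nu$ to $\mu$.
Since the men do, $G_P(\nu)$ is a subgraph of $G_P(\mu)$, and so $w(\nu) \leq w(\mu)$.
Since the women do, \eqref{eq:total} shows that $w(\nu) = w(\mu)$ and that every woman is indifferent.
Thus $\nu$ has maximum weight in $G_P(\mu)$, and hence in $G_P(\nu)$.
So $\nu$ is heavy, and the man-optimality of $\mu$ shows that every man is indifferent too.
\end{proof}

\subsection{Group Strategyproofness}

The incentive guarantee is the case $P' \neq P$ of Lemma~\ref{lem:path}.

\begin{theorem}[Group strategyproofness] \label{thm:gsp}
A mechanism that always outputs a man-optimal heavy matching is group strategyproof.
\end{theorem}

\begin{proof}
Let $\mu$ and $\nu$ be its outputs on distinct profiles $P$ and $P'$.
Every man is indifferent between $\mu$ and an output of Algorithm~1 on $P$, since both are man-optimal.
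So if all the men whose preferences differ in $P$ and $P'$ strictly preferred $\nu$ to $\mu$, they would all lie in the set $B$ of Lemma~\ref{lem:path}.
That lemma would make $B$ empty, although at least one such man exists.
\end{proof}

\section{Efficient Implementation} \label{sec:implementation}

It remains to count the steps of Algorithm~1.

\begin{theorem}[{\cite[Theorem~4]{DLP17b}}] \label{thm:main}
Marriage markets with indifferences admit a Pareto-stable mechanism that is group strategyproof for the men and runs in $O(n^4)$ time, where $n = |I| + |J|$.
\end{theorem}

\begin{proof}
Run Algorithm~1, making its free choices by any fixed rule.
Its output is a man-optimal heavy matching, so Theorems~\ref{thm:pareto} and~\ref{thm:gsp} apply.
Take $N = m+1$, and let $b_{i,j}$ be the number of elements of $I \cup \{0\}$ that $j$ ranks strictly below $i$, minus the number that she ranks strictly below $0$.
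The tiers and the weights can be computed in $O(n^3)$ time.
There are $O(n^2)$ iterations by Lemma~\ref{lem:run}.
The graph has $n$ women, counting the dummies, so each iteration takes $O(n^2)$ time by Lemma~\ref{lem:hungarian}.
The weights have absolute value $O(n^2)$ and no certificate value exceeds the largest weight, so all numbers have $O(\log n)$ bits.
\end{proof}

\appendix

\section{College Admissions with Indifferences} \label{app:college}

Now let $I$ be a set of students and $J$ a set of colleges, with preferences over individuals as in Sect.~\ref{sec:marriage}.
A matching $\mu$ gives college $j$ a set $\mu(j)$ of at most $c_j$ students, where $c_j \geq 1$, and these sets are disjoint.
A student $i$ and a college $j$ \emph{block} $\mu$ if $j \succ_i \mu(i)$ and either $j$ strictly prefers $i$ to a member of $\mu(j)$, or $|\mu(j)| < c_j$ and $i \succ_j 0$.
The matching is \emph{weakly stable} if no pair blocks it and no agent strictly prefers $0$ to one of its partners.

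The preferences of college $j$ over sets are \emph{minimally responsive} if it weakly prefers $S'$ to $S$ exactly when $S'$ can be reached from $S$ by a sequence of \emph{moves}.
A move adds a student $i \succeq_j 0$, replaces a student by a weakly preferred one, or removes a student $i$ with $0 \succeq_j i$.\footnote{%
The conditions in~\cite[App.~D]{DLP17b} mention only additions and replacements.
If removals are disallowed, first lower $0$ in each college's ranking to just below the students tied with it.
Additions then strictly increase $\beta_j$, and the proof applies unchanged.}
Pareto-stability and group strategyproofness are defined as before.

\begin{theorem}
College admissions markets with indifferences and minimally responsive preferences admit a polynomial-time Pareto-stable mechanism that is group strategyproof for the students.
\end{theorem}

\begin{proof}
Replace college $j$ by $\min(c_j, m)$ women, called its seats, who share its preferences and its numbers $b_{i,j}$.
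Each student ranks a seat as he ranks its college.
Apply Theorem~\ref{thm:main}, and let $\mu$ be the result.
Polynomial time, group strategyproofness, and the acceptability of all partners carry over at once.
A student who blocks with a college would block with one of its seats.
Indeed, a college below capacity that does not hold him has an empty seat.

Let $\beta_j(S) = \sum_{i \in S} b_{i,j}$.
No move decreases $\beta_j$, and a move that preserves $\beta_j$ can be undone by another move.
Suppose that all agents weakly prefer $\nu$ to $\mu$, and seat the students of $\nu$ arbitrarily within their colleges.
Then $\beta_j(\nu(j)) \geq \beta_j(\mu(j))$ for every $j$, and $G_P(\nu)$ is a subgraph of $G_P(\mu)$, so $w(\nu) \leq w(\mu)$.
By~\eqref{eq:total}, equality holds throughout.
Hence the moves from $\mu(j)$ to $\nu(j)$ can be undone, and every college is indifferent.
Also $\nu$ is heavy, so every student is indifferent by man-optimality.
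\end{proof}

\section{Relation to the Tiered-Slope Market} \label{app:tiered}

Theorem~3 of~\cite{DLP17b} says that any mechanism selecting man-optimal outcomes of the tiered-slope market is Pareto-stable and group strategyproof.
We show that this too follows from Theorems~\ref{thm:pareto} and~\ref{thm:gsp}.

After we number the men by priority and measure each woman's utility from her reserve utility, that market takes the following form.
The weights are those of~\eqref{eq:weight}, $\lambda$ is an integer larger than every weight, and $a_{i,j}$ are integers with $a_{i,j} \geq a_{i,j'}$ exactly when $j \succeq_i j'$.
A \emph{stable outcome} $(\nu,u,v)$ consists of a matching of the market and real numbers $u_i$ and $v_j \geq 0$, with $v_j = 0$ for dummy women and unmatched women, such that
\begin{equation} \label{eq:slope}
u_i \lambda^{-a_{i,j}} + v_j \geq w(i,j)
\qquad \text{for all } i \in I \text{ and } j \in J \cup \{0_i\},
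\end{equation}
with equality when $j = \nu(i)$.
It is \emph{man-optimal} if it maximizes every $u_i$ over the stable outcomes.

\begin{theorem}
If $(\nu,u,v)$ is a man-optimal outcome, then $\nu$ is a man-optimal heavy matching.
\end{theorem}

\begin{proof}
Taking $j = 0_i$ and $j = \nu(i)$ in~\eqref{eq:slope} gives $0 < u_i < \lambda^{a_{i,\nu(i)}+1}$.
In $G_P(\nu)$, give the bid of $i$ for the tier of $j$ the value $\lfloor u_i \lambda^{-a_{i,j}} \rfloor$, and give woman $j$ the value $\lceil v_j \rceil$.
Since the weights are integers, this rounding preserves the inequalities and equalities in~\eqref{eq:slope}.
Unmatched vertices receive $0$, so we have a certificate and $\nu$ is heavy.

Let $\mu$ be an output of Algorithm~1, with final certificate $y$.
A dummy woman has at most one edge, so she never enters a tree of Lemma~\ref{lem:hungarian} while matched, and her value stays $0$.
We claim that every matched bid has value at least $1$ after each iteration.
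The bids in a tree belong to distinct men, and the tree edges are tight.
So by~\eqref{eq:weight}, the residue of $y_x - i$ modulo $N$ is the same for all tree bids $x$, where $i$ is the owner of $x$.
Hence at most one tree bid reaches $0$, and that bid is left unmatched.
The claim follows by induction.

Let $x_i$ be the matched bid of $i$, and set $u'_i = y_{x_i} \lambda^{a_{i,\mu(i)}}$ and $v'_j = y_j$.
Then $(\mu,u',v')$ is a stable outcome.
Indeed, \eqref{eq:slope} follows from the certificate if $j \succeq_i \mu(i)$, and from $u'_i \lambda^{-a_{i,j}} \geq \lambda$ otherwise.
Thus
\[
\lambda^{a_{i,\mu(i)}} \leq u'_i \leq u_i < \lambda^{a_{i,\nu(i)}+1},
\]
and so $\nu(i) \succeq_i \mu(i)$ for every man $i$.
Since $\mu$ is a man-optimal heavy matching, so is $\nu$.
\end{proof}

\end{document}
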